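\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\T}{{\mathcal T}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\longrightarrow}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Brown representability via small generators]{Brown Representability via Small Generators and Transfinite Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

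\begin{abstract}
Neeman proved that a triangulated functor respecting coproducts has a right adjoint when its source is generated by compact objects. His later extension to $\alpha$-small generators carries a further hypothesis, perfection.

We show that countably small generators need no further hypothesis, and that in the presence of a model the same is true of $\aleph_n$-small generators. This follows from a representability theorem for categories built from a set of objects in a bounded, transfinite number of steps, which strictly contains the theorems of Krause and Modoi. For $\kappa$-small generators, with $\kappa$ strongly compact, we show that representability fails.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\T$ be a triangulated category with coproducts. Neeman \cite[Theorems 3.1 and 4.1]{N1} proved that if $\T$ is compactly generated, then it satisfies Brown representability, and hence every triangulated functor out of $\T$ which respects coproducts has a right adjoint. The adjoint of Grothendieck duality is a special case. We begin by recalling the terms.

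To say that $\T$ \emph{satisfies Brown representability} is to say that every cohomological functor $\T^{op}\to Ab$ taking coproducts to products is representable. A set $S$ of objects \emph{generates} $\T$ if $\Hom(S,X)=0$ implies $X=0$. For a regular cardinal $\alpha$, an object $s$ is \emph{$\alpha$-small} if every map from $s$ to a coproduct factors through fewer than $\alpha$ of the summands. Thus compact means $\aleph_0$-small. We say \emph{countably small} for $\aleph_1$-small.

The theorem has been extended several times. Neeman \cite{N2} treated well generated categories. In Krause's formulation \cite{K1}, these have a generating set which is both $\alpha$-small and \emph{perfect}: the maps which vanish on the generators are closed under coproducts. Krause \cite{K2} then dropped smallness, keeping only perfection for countable coproducts. Modoi \cite[Theorem 8]{M} went further, to \emph{deconstructible} categories. In these, every object is the homotopy colimit of a sequence $0=X_0\to X_1\to\cdots$ whose cones are summands of coproducts of objects from a fixed set. There is also a version due to Franke \cite{F}, based on cardinality estimates, with which we make no comparison.

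In this article we keep smallness and drop perfection.

\medskip
\noindent{\bf Theorem~\ref{adjoints}, in part.} {\em Let $\T$ be a triangulated category with coproducts, generated by a set of countably small objects. Then $\T$ satisfies Brown representability, and every triangulated functor out of $\T$ which respects coproducts has a right adjoint. If $\T$ has a model, the same holds for $\aleph_n$-small generators, for any $n<\omega$.}
\medskip

The proof passes through a more general result. Start from a set $S$, and repeat the operation of forming all coproducts and then the thick closure. Call $\T$ \emph{boundedly generated} if, for some set $S$ and some ordinal $\theta$, this yields all of $\T$ by stage $\theta$.

\medskip
\noindent{\bf Theorem~\ref{brown}.} {\em Every boundedly generated triangulated category satisfies Brown representability.}
\medskip

The categories of Neeman, Krause and Modoi all have $\theta\le1$. We show that no fixed $\theta$ covers all boundedly generated categories, and that the theorem is false if there is no bound.

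One would most like to have Theorem~\ref{adjoints} for $\alpha$-small generators, with $\alpha$ arbitrary. This is false as soon as there is a strongly compact cardinal.

\medskip
\noindent{\bf Theorem~\ref{counter}.} {\em Let $\kappa$ be strongly compact. There is a triangulated category with a model, generated by a set of $\kappa$-small objects, for which Brown representability and the adjoint functor theorem both fail.}
\medskip

We leave two points unsettled. We do not know whether the model is needed when $2\le n<\omega$. Nor do we know what happens for $\alpha$ between $\aleph_\omega$ and the first strongly compact cardinal; in particular, we have no counterexample to the statement for arbitrary $\alpha$ in ZFC alone.

Section~\ref{S1} is preliminary. Section~\ref{S2} proves that small generators generate boundedly, by a transfinite version of the ghost towers of Christensen \cite{C}. The cardinals $\aleph_n$ enter through a theorem of Goblot and Mitchell, as they do in the work of Muro and Ravent\'os \cite{MR} on Adams representability.

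Section~\ref{S3} proves Theorem~\ref{brown}. The treatment of extensions there is a variant of an argument of Bondal and Van den Bergh \cite{BV}, and the reduction to a solution set follows Neeman \cite{N3} and Modoi \cite{M}. The additional step is to pass limit ordinals by a weak pushout, so that no colimit of a long chain is needed. Section~\ref{S4} gives the adjoint functor theorem and examples.

Sections~\ref{S5} and~\ref{S6} are the only ones to use a large cardinal. Besides Theorem~\ref{counter}, they produce a category with countably small generators which is not deconstructible, and so is neither well generated nor perfectly generated.

The main results for countably small generators, and Theorem~\ref{brown}, use only the axioms of a triangulated category. Stable $\infty$-categories, for which we refer to \cite{Lu}, are needed for the case $n\ge2$ and for the examples.

\section{Preliminaries}\label{S1}

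Throughout, $\T$ is a triangulated category with small Hom-sets and small coproducts, and $S$ is a set of objects closed under $\Sigma^{\pm1}$. We say that $\T$ \emph{has a model} if it is the homotopy category of a cocomplete stable $\infty$-category.

\begin{definition}
For an ordinal $\theta$, let $\gen S\theta$ be the smallest thick subcategory containing every coproduct of objects of $S\cup\bigcup_{\xi<\theta}\gen S\xi$. We call $\T$ \emph{boundedly generated} if $\T=\gen S\theta$ for some $S$ and $\theta$.
\end{definition}

\begin{example}\label{old}
The homotopy colimit of a sequence in $\gen S0$ is the cone on a map between coproducts of its terms, so it lies in $\gen S1$. Hence a deconstructible category equals $\gen S1$ for some $S$. Perfectly generated categories are deconstructible, by the proof of \cite[Theorem A]{K2}. They include the well generated categories, and the compactly generated categories and their opposites.
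\end{example}

\begin{definition}\label{perfect}
A map $\varphi$ is a \emph{ghost} if $\Hom(s,\varphi)=0$ for all $s\in S$. Let $\lambda$ be a regular cardinal. We say that $S$ is \emph{perfect at $\lambda$} if, for every family of at most $\lambda$ ghosts $\varphi_i:X_i\to Y_i$ and every $s\in S$, each composite
$$
s\la\coprod X_i\xrightarrow{\ \coprod\varphi_i\ }\coprod Y_i
$$
factors through fewer than $\lambda$ of the summands.
\end{definition}

A set of $\lambda$-small objects is trivially perfect at $\lambda$. Perfection at $\aleph_0$ says that countable coproducts of ghosts are ghosts, which is the hypothesis of \cite{K2}. Perfection at $\aleph_1$ imposes no condition on countable coproducts.

\begin{construction}\label{free}
Let $\lambda$ be a limit ordinal. By a \emph{module} we mean a functor $\lambda^{op}\to Ab$. The representable module $h_\xi$ has value $\Z$ at $\zeta\le\xi$, and value $0$ elsewhere. A \emph{free} module is a direct sum $P=\bigoplus_a h_{\xi(a)}$. Maps of free modules are column-finite integer matrices, with a nonzero entry from $b$ to $a$ allowed only if $\xi(b)\le\xi(a)$.

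Given a functor $Y_\bullet:\lambda\to\T$, put $P\otimes Y_\bullet=\coprod_aY_{\xi(a)}$. The matrices and the transition maps of $Y_\bullet$ make this an additive functor of $P$.

The constant module $\Z$ has the bar resolution $B_*$, with
$$
B_k=\bigoplus_{\xi_0<\dots<\xi_k}h_{\xi_0}.
$$
\end{construction}

\begin{theorem}[Goblot, Mitchell; see \cite{Mi}]\label{GM}
For $\lambda=\omega_n$, the constant module $\Z$ has projective dimension at most $n+1$. Equivalently, $\lim^p$ over $\omega_n$ vanishes for $p>n+1$.
\end{theorem}

Truncating $B_*$ and applying the Eilenberg swindle, we obtain a free resolution of $\Z$ of length at most $n+1$, with at most $\aleph_n$ summands in each degree.

\begin{lemma}\label{bar}
Suppose that $\T$ has a model, and let $Y_\bullet$ be a diagram in the model indexed by a limit ordinal $\lambda$. Its colimit is the homotopy colimit of a sequence $0=Z_{-1}\to Z_0\to Z_1\to\cdots$, in which $Z_k/Z_{k-1}=\Sigma^kB_k\otimes Y_\bullet$ and the connecting maps are the bar differentials. Moreover:
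\begin{enumerate}
\item If every $Y_\xi$ lies in $\bigcup_{\rho<\theta}\gen S\rho$, then the colimit lies in $\gen S{\theta+1}$.
\item If $\lambda=\omega_n$, then $Z_{n+1}\to\colim Y_\bullet$ is a split epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram extends to a colimit-preserving functor $W\mapsto W\otimes Y_\bullet$ on presheaves of spectra on $\lambda$. It takes the constant presheaf $\mathbb S$ to $\colim Y_\bullet$. Let $W_k(\zeta)$ be the suspension spectrum of the $k$-skeleton of the nerve of $[\zeta,\lambda)$, with a disjoint base point. These nerves are contractible, so $\mathbb S=\colim W_k$. Put $Z_k=W_k\otimes Y_\bullet$. This gives the sequence, and (1) follows.

For (2), the cofibre $Q$ of $W_{n+1}\to\mathbb S$ takes $(n+2)$-connective values. Theorem~\ref{GM}, applied along the Postnikov tower of $Q$, gives $[\mathbb S,Q]=\pi_0\lim Q=0$. Hence $W_{n+1}\to\mathbb S$ splits.
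\end{proof}

\section{The approach using ghost towers}\label{S2}

In this section we prove the following.

\begin{theorem}\label{bounded}
Suppose that $S$ generates $\T$ and is perfect at $\aleph_n$. Suppose also that either $n\le1$ or $\T$ has a model. Then $\T=\gen S{\omega_n+1}$.
\end{theorem}

We first isolate the one place where the hypothesis of perfection at $\lambda$ is used.

\begin{lemma}\label{acyclic}
Let $S$ be perfect at $\lambda$. Let $Y_\bullet:\lambda\to\T$ be a functor such that every $Y_\xi\to Y_{\xi+1}$ is a ghost. Let $P_*$ be a free resolution of $\Z$, with at most $\lambda$ summands in each degree. Then, for every $s\in S$, the complex $\Hom(s,P_*\otimes Y_\bullet)$ has zero homology in all degrees, including degree $0$.
\end{lemma}

\begin{proof}
We use the comparison theorem twice. For any nonnegative complex of free modules augmented to $\Z$, there is a chain map to $P_*$ over $\Z$, and it is unique up to homotopy.

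Form $P^+_*$ from $P_*$ by replacing each summand $h_\xi$ with $h_{\xi+1}$, keeping the matrices of the differentials and of the augmentation. The identity matrices give a chain map $P_*\to P^+_*$ over $\Z$. After tensoring with $Y_\bullet$, it becomes a coproduct of ghosts in each degree. Choose a chain map $P_*^+\to P_*$ over $\Z$. The composite $P_*\to P_*^+\to P_*$ is homotopic to the identity.

Let $x:s\to P_k\otimes Y_\bullet$ be a cycle. It is homologous to its image $x'$ under this composite. By Definition~\ref{perfect}, the image of $x$ in $P_k^+\otimes Y_\bullet$ factors through fewer than $\lambda$ summands. The matrices are column-finite, so the same is true of $x'$.

Close this set of summands under the differential. We get a subcomplex $P'_*\subset P_*$, made up of fewer than $\lambda$ of the summands, such that $x'$ comes from $\Hom(s,P'_k\otimes Y_\bullet)$. It is a cycle there, because the inclusion is split in each degree.

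As $\lambda$ is regular, the indices of the summands of $P'_*$ are bounded by some $\delta<\lambda$. The augmentation of $P'_*$ therefore factors through $h_\delta\subset\Z$. Regard $h_\delta$ and $h_{\delta+1}$ as complexes in degree $0$. The inclusion $P'_*\to P_*$ is then homotopic to a composite
$$
P'_*\la h_\delta\la h_{\delta+1}\la P_*.
$$
After tensoring with $Y_\bullet$, the middle map is the ghost $Y_\delta\to Y_{\delta+1}$. So $x'$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Put $\lambda=\omega_n$ and fix $Y\in\T$. We construct a tower $Y_\bullet:\lambda\to\T$ with $Y_0=Y$. At successors, $Y_{\xi+1}$ is the cone on the canonical map
$$
\coprod_{s\in S,\ s\to Y_\xi}s\la Y_\xi,
$$
so that $Y_\xi\to Y_{\xi+1}$ is a ghost. Write $E_\xi$ for the cone on $Y\to Y_\xi$. By the octahedral axiom, $E_{\xi+1}$ is an extension of $E_\xi$ and a coproduct of objects of $S$. The rest of the argument depends on the case.

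\medskip\noindent{\bf The case $n\le1$.}
A limit ordinal $\delta<\lambda$ has a cofinal sequence $\delta_0<\delta_1<\cdots$. Let $Y_\delta$ be the homotopy colimit of the $Y_{\delta_m}$. The maps $Y_\xi\to Y_{\delta_m}\to Y_\delta$ do not depend on $m$, so we still have a functor.

We claim that $E_\xi\in\gen S\xi$ for all $\xi$. Only limit ordinals $\delta$ need attention. By induction, $\coprod_mY\to\coprod_mY_{\delta_m}$ has its cone in $\gen S\delta$, so it is invertible in the Verdier quotient $\T/\gen S\delta$. Now $Y$ is the homotopy colimit of the constant sequence. Comparing the two defining triangles shows that $Y\to Y_\delta$ is invertible in the quotient too. This proves the claim.

By Theorem~\ref{GM} there is a free resolution $0\to P_2\to P_1\to P_0$ of $\Z$ to which Lemma~\ref{acyclic} applies. Put $C_k=P_k\otimes Y_\bullet$. For each $s\in S$ the sequence
$$
0\la\Hom(s,C_2)\la\Hom(s,C_1)\la\Hom(s,C_0)\la0
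$$
is exact. The map $C_1\to C_0$ factors through the cone $W$ on $C_2\to C_1$. By the exact sequence, $W\to C_0$ induces an isomorphism on every $\Hom(s,-)$. Since $S$ generates, it is an isomorphism. Hence there is a triangle
$$
C_2\la C_1\la C_0\la\Sigma C_2 .
$$

Evaluating $P_*$ at $0\in\lambda$ gives a resolution $L_*$ of the abelian group $\Z$ by free abelian groups. Such a resolution splits. The maps $Y\to Y_\xi$ give a chain map $L_*\otimes Y\to C_*$. In each degree its cone is a coproduct of $E_\xi$'s, and so lies in $\gen S\lambda$.

Pass to $\T/\gen S\lambda$. There we may identify $C_*$ with $L_*\otimes Y$, so $C_2\to C_1$ is a split monomorphism. By the triangle, $C_1\to C_0$ is a split epimorphism. But its composite with the augmentation $L_0\otimes Y\to Y$ is zero, and the augmentation is also a split epimorphism. Therefore $Y$ vanishes in the quotient, that is, $Y\in\gen S\lambda$.

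\medskip\noindent{\bf The case of a model.}
Build the tower in the model, taking colimits at limit ordinals. Then $E_\delta=\colim_{\xi<\delta}E_\xi$ at each limit $\delta$. Lemma~\ref{bar}(1) and induction give $E_\xi\in\gen S{\xi+1}$ for all $\xi\le\lambda$. It suffices to show that $Y_\lambda=\colim Y_\bullet$ vanishes, for then $\Sigma Y=E_\lambda$.

Let $Z_k$ be as in Lemma~\ref{bar}. We show by induction on $k\ge-1$ that $Z_k\to Z_{k+1}$ is a ghost. Take $x:s\to Z_k$. Its image in $\Sigma^kB_k\otimes Y_\bullet$ is a cycle, hence a boundary by Lemma~\ref{acyclic}. So we may subtract from $x$ a map which factors through the attaching map $\Sigma^kB_{k+1}\otimes Y_\bullet\to Z_k$, and arrange that $x$ comes from $Z_{k-1}$. This does not change the image of $x$ in $Z_{k+1}$, which is then zero by induction.

In particular $Z_{n+1}\to Y_\lambda$ is a ghost. By Lemma~\ref{bar}(2) it is a split epimorphism. Thus $\Hom(S,Y_\lambda)=0$, and $Y_\lambda=0$.
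\end{proof}

\section{Brown representability}\label{S3}

\begin{theorem}\label{brown}
Every boundedly generated triangulated category satisfies Brown representability.
\end{theorem}

Fix a cohomological functor $H:\T^{op}\to Ab$ taking coproducts to products. A \emph{pair} $(X,u)$ is an object $X$ with an element $u\in H(X)$. A morphism of pairs $f:(X,u)\to(X',u')$ is a map with $f^*u'=u$. We say that $f$ \emph{resolves} an object $C$ if the following hold for all $m\in\Z$:
\begin{itemize}
\item[(R1)] every element of $H(\Sigma^mC)$ is $g^*u'$ for some $g:\Sigma^mC\to X'$;
\item[(R2)] if $g:\Sigma^mC\to X$ has $g^*u=0$, then $fg=0$.
\end{itemize}
If $f$ resolves $C$, so does any composite of morphisms of pairs in which $f$ occurs. The objects resolved by a given $f$ are closed under suspensions, coproducts and summands.

Call a class of objects \emph{tame} if every pair is the source of a morphism which resolves all objects of the class at once.

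\begin{lemma}\label{tame}
\
\begin{enumerate}
\item A class with one object is tame.
\item A union of tame classes, indexed by a set, is tame.
\item The thick closure of a tame class is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $(X,u)$ and $C$, form the cone on the coproduct of all the maps $g:\Sigma^mC\to X$ with $g^*u=0$. The element $u$ extends to the cone. Then add a summand $\Sigma^mC$ for each element of each $H(\Sigma^mC)$, carrying that element.

(2) Let $f_i:(X,u)\to(X_i,u_i)$ resolve the $i$th class, for $i\in I$. Form a triangle
$$
\coprod_{i\in I}X\la X\oplus\coprod_{i\in I}X_i\la X'\la\Sigma\coprod_{i\in I}X,
$$
where the first map is $(1,-f_i)$ on the $i$th summand. The element $(u,(u_i))$ restricts to zero on the left, so it comes from some $u'\in H(X')$. The morphism $(X,u)\to(X',u')$ factors through every $f_i$, and so resolves every class.

(3) The thick closure is a countable union of classes, each obtained from the previous one by taking suspensions, extensions and summands. By (2), it suffices to prove the following. Let
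$$
(X,u)\xrightarrow{\ f\ }(X',u')\xrightarrow{\ f'\ }(X'',u'')
$$
be morphisms which both resolve $A$ and $B$, and let $A\to C\to B\to\Sigma A$ be a triangle. Then $f'f$ resolves $C$. After suspending the triangle, we may take $m=0$.

For (R1), let $y\in H(C)$. Its restriction to $A$ is $a^*u'$ for some $a:A\to X'$. The composite $\Sigma^{-1}B\to A\to X'$ pulls $u'$ back to zero, so it is killed by $f'$. Hence $f'a$ extends to a map $c:C\to X''$. The difference $y-c^*u''$ vanishes on $A$, so it comes from $H(B)$. By (R1) for $B$, it is induced by a map $C\to B\to X''$. Adding this map to $c$ gives $y$.

For (R2), let $g:C\to X$ have $g^*u=0$. Then $fg$ vanishes on $A$, so it factors through some $b:B\to X'$. The element $b^*u'$ vanishes on $C$, so it comes from $H(\Sigma A)$. By (R1) for $A$, it is induced by a map $B\to\Sigma A\to X'$. Subtract this map from $b$. Then $fg$ still factors through $b$, and now $b^*u'=0$. Hence $f'b=0$, and $f'fg=0$.
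\end{proof}

\begin{proof}[Proof of Theorem~\ref{brown}]
Every $\gen S\theta$ is tame, by induction on $\theta$. Indeed, $S\cup\bigcup_{\xi<\theta}\gen S\xi$ is tame by Lemma~\ref{tame}(1) and (2). So is the class of its coproducts, and we apply Lemma~\ref{tame}(3). Therefore $\T$ itself is tame.

Applying this to the zero pair, we find $(X,u)$ such that $\Hom(-,X)\to H$ is surjective. Next choose $f:(X,u)\to(X',u')$ resolving all objects. By surjectivity, $u'=r^*u$ for some $r:X'\to X$. Put $e=rf$, so that $e^*u=u$.

For any $g:C\to X$, we have $g^*u=0$ if and only if $eg=0$. One direction is (R2), and the other follows from $e^*u=u$. Taking $g=1-e$ shows that $e$ is idempotent. Idempotents split in $\T$, by \cite[Proposition 3.2]{BN}, and the image of $e$ represents $H$.
\end{proof}

\section{The adjoint functor theorem and examples}\label{S4}

\begin{theorem}\label{adjoints}
Let $\T$ be a triangulated category with coproducts which satisfies one of the following conditions.
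\begin{enumerate}
\item It is boundedly generated.
\item It has a generating set which is perfect at $\aleph_1$; for instance, one consisting of countably small objects.
\item It has a model, and a generating set which is perfect at some $\aleph_n$; for instance, one consisting of $\aleph_n$-small objects.
\end{enumerate}
Then $\T$ satisfies Brown representability. Every triangulated functor $F:\T\to\T'$ which respects coproducts has a right adjoint.
\end{theorem}

\begin{proof}
By Theorem~\ref{bounded}, each of (2) and (3) implies (1). Theorem~\ref{brown} then applies. In particular $\Hom(F(-),t)$ is representable for every $t\in\T'$.
\end{proof}

\begin{corollary}
Let $S$ be a set of countably small objects in any triangulated category with coproducts. Then the inclusion of the smallest localizing subcategory containing $S$ has a right adjoint.
\end{corollary}

\begin{proof}
The suspensions of the objects of $S$ generate that subcategory.
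\end{proof}

The remaining examples all come from one construction.

\begin{construction}\label{coalg}
Let $\C$ be a compactly generated stable $\infty$-category, and let $F:\C\to\C$ be any exact functor. A \emph{coalgebra} is an object $Z$ with a map $\psi:Z\to FZ$. Coalgebras form a lax equalizer in the sense of \cite[Proposition II.1.5]{NS}. By that proposition and its dual, they form a stable $\infty$-category in which colimits exist and are computed in $\C$. The mapping spectrum from $(Z',\psi')$ to $(Z,\psi)$ is the fibre of
$$
\map(Z',Z)\la\map(Z',FZ),\qquad g\mapsto\psi g-F(g)\psi'.
$$
The functor $\iota(Z')=(Z',0)$ preserves colimits, and
\begin{equation}\label{fibre}
\map(\iota Z',(Z,\psi))=\map(Z',\fib\psi).
\end{equation}

Let $S$ be a set of representatives for the objects $\iota c$, with $c$ compact. Let $\T_F$ be the smallest localizing subcategory of the homotopy category of coalgebras which contains $S$. It has a model, it is generated by $S$, and it contains every $\iota Z'$.
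\end{construction}

Call an exact functor $F$ between compactly generated categories \emph{$\alpha$-small} if, for every family $(Z_i)_{i\in I}$, the map
$$
\colim_{J\subset I,\ |J|<\alpha}F\Big(\coprod_{i\in J}Z_i\Big)\la F\Big(\coprod_{i\in I}Z_i\Big)
$$
is an equivalence. Subcoproducts are retracts, so this map is always injective on maps from compact objects; only surjectivity needs checking. Sums and cofibres of $\alpha$-small functors are $\alpha$-small.

The second part of the next lemma is a stable form of Lambek's fixed point lemma \cite{La}.

\begin{lemma}\label{lambek}
\
\begin{enumerate}
\item If $F$ is $\alpha$-small, then the generators $\iota c$ of $\T_F$ are $\alpha$-small.
\item The forgetful functor from $\T_F$ to the homotopy category of $\C$ respects coproducts. If it has a right adjoint, then every $V\in\C$ fits in a triangle $V\to Z\to FZ\to\Sigma V$.
\end{enumerate}
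\end{lemma}

\begin{proof}
Part (1) follows from \eqref{fibre}. For (2), let $(Z,\psi)$ be the value of the adjoint at $V$. By \eqref{fibre}, $\Hom(Z',\fib\psi)\cong\Hom(Z',V)$ naturally in $Z'$. Hence $\fib\psi\cong V$.
\end{proof}

From now on $k$ is the field with two elements, and $D(k)$ is its derived $\infty$-category.

\begin{example}
The bound in Theorem~\ref{brown} cannot be omitted. Take $\C=D(k)$ and $FZ=Z^{**}$. Then $\T_F$ is the smallest localizing subcategory containing the single object $\iota k$.

Consider any map $Z\to Z^{**}$. If some $H^mZ$ is infinite dimensional, then so is the cokernel in degree $m$. Otherwise the kernel and cokernel have equal dimension in each degree. So the total cohomology of the fibre has even or infinite dimension, and the fibre is never $k$. By Lemma~\ref{lambek}(2), $\T_F$ does not satisfy Brown representability.
\end{example}

\begin{example}\label{strict}
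For every ordinal $\theta$, there is a boundedly generated category which is not equal to $\gen\G\theta$ for any set $\G$. For $\theta\ge1$, such a category is not deconstructible, by Example~\ref{old}.

Put $\tau=\omega^{\theta+1}$, with ordinal exponentiation. Take
$$
\C=\prod_{\xi<\tau}D(k),\qquad (FA)_\xi=\Big(\bigoplus_{\zeta<\xi}A_\zeta\Big)^{**}.
$$
A coalgebra $(A,\psi)$ is filtered by the subcoalgebras formed by its components below $\xi$. The filtration is continuous, and each successive quotient is a coproduct of objects of $S$. By Lemma~\ref{bar}(1) and induction, every coalgebra lies in $\gen S{\tau+1}$. Thus $\T_F$ is boundedly generated, and consists of all coalgebras.

For a coalgebra $Z=(A,\psi)$, put $V(Z)=\bigoplus_\xi H^0A_\xi$. Given a set $\G$ closed under $\Sigma^{\pm1}$, choose an infinite cardinal $\mu\ge|\tau|$ with $\dim V(G)<\mu$ for all $G\in\G$. For a vector space $V$, put
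$$
Q(V)=V^{**}\Big/\bigcup_{W\subset V,\ \dim W<\mu}W^{**}.
$$
This is an additive functor of vector spaces, hence exact. The map $\psi$ induces $\bar\psi:V(Z)\to Q(V(Z))$. In this way $V(-)$ is a homological functor, respecting coproducts, into the abelian category of vector spaces $V$ with a map $\bar\psi:V\to Q(V)$.

For an object of that category, put $V_0=0$ and $V_{\rho+1}=\bar\psi^{-1}Q(V_\rho)$, and take unions at limit ordinals. The \emph{length} of $V$ is the least $\rho$ with $V_\rho=V$. Since $Q$ is exact, induction on $\rho$ gives three facts:
\begin{itemize}
\item morphisms respect the filtration;
\item $V'_\rho=V'\cap V_\rho$ for a subobject $V'$;
\item if a subobject $V'$ lies in $V_\sigma$, the preimage of $(V/V')_\rho$ lies in $V_{\sigma+\rho}$.
\end{itemize}
So length does not increase on passing to subquotients, is subadditive in extensions, and on a direct sum is the supremum of the lengths.

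For $G\in\G$, the length of $V(G)$ is at most $1$. By induction on $\rho$, for every $Z\in\gen\G\rho$ the lengths of all the $V(\Sigma^mZ)$ are bounded by one ordinal less than $\omega^{\rho+1}$. It remains to find a coalgebra of length at least $\tau$.

Let $N$ be the vector space with basis $\mu$. Partition $\mu$ into $\mu$ sets of size $\mu$, and choose a uniform ultrafilter on each. The corresponding limit functionals on $N^*=k^\mu$ are independent in $Q(N)$, so $\dim Q(N)\ge\mu$. Hence there are maps $g_\xi:N\to N^{**}$, for $\xi<\tau$, which together induce an injection $\bigoplus_\xi N\to Q(N)$.

Put $A_\xi=N$ for all $\xi$. The map $(\bigoplus_{\zeta<\xi}A_\zeta)^{**}\to\prod_{\zeta<\xi}A_\zeta^{**}$ is surjective. So we can choose $\psi_\xi$ to have projection $g_\xi$ to each $A_\zeta^{**}$ with $\zeta<\xi$.

We claim that $V_\rho\subset\bigoplus_{\xi<\rho}A_\xi$ for all $\rho<\tau$. Assume this for $\rho$, and let $v=(v_\xi)$ lie in $V_{\rho+1}$. The projection of $\bar\psi(v)$ to $Q(A_\rho)$ is zero. It is also the class of $\sum_{\xi>\rho}g_\xi(v_\xi)$. Hence $v_\xi=0$ for all $\xi>\rho$. The claim follows by induction, so this coalgebra does not lie in $\gen\G\theta$.
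\end{example}

\section{Derived limits which commute with coproducts}\label{S5}

For the counterexamples we need countably small functors which are not determined by their values on any set of objects. They come from derived limits. The use of an ultrafilter to kill cocycles is familiar; see Bergfalk and Lambie-Hanson \cite{BL}.

\begin{lemma}\label{limits}
Let $D$ be a directed set, with a countably complete ultrafilter $U$ containing all the sets $\{e\mid e\ge d\}$. Then each $\lim^p_D$ commutes with all direct sums of inverse systems of vector spaces. The homotopy limit, on inverse systems in $D(k)$, is a countably small functor.
\end{lemma}

\begin{proof}
Every countable subset of $D$ has an upper bound, by countable completeness. So a compatible family in $\bigoplus_iM_i$ has only finitely many nonzero components. This proves the case $p=0$.

For an inverse system $M$, let $M^U$ be the system of ultrapowers $M(d)^D/U$. The diagonal $M\to M^U$ induces zero on $\lim^p$ for $p>0$. Indeed, a cocycle $z$ becomes, up to sign, the coboundary of the cochain
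$$
(d_0,\dots,d_{p-1})\longmapsto\big[e\mapsto z(d_0,\dots,d_{p-1},e)\big].
$$

Now let $M=\bigoplus_iM_i$. An element of $M^U(d)$ has a component in each $M_i^U(d)$. Only finitely many of these are nonzero, again by countable completeness. So the inclusion $\bigoplus M_i\to\bigoplus M_i^U$ factors through $M^U$, and it too induces zero on $\lim^p$ for $p>0$. Therefore the sequence
$$
{\lim}^p\bigoplus M_i^U\la{\lim}^p\bigoplus(M_i^U/M_i)\la{\lim}^{p+1}\bigoplus M_i\la0
$$
is exact for $p\ge0$. There is a similar sequence for each single $M_i$. The first assertion follows by induction on $p$.

By the hypercohomology spectral sequence, the homotopy limit commutes with sums of systems whose cohomology is uniformly bounded below. For arbitrary systems $Z_i$, this gives
$$
\lim_D\bigoplus_iZ_i=\lim_m\ \bigoplus_i\ \lim_D\tau^{\ge-m}Z_i.
$$
Countable limits in $D(k)$ commute with $\aleph_1$-filtered colimits, and the second assertion follows.
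\end{proof}

For the rest of the article, $\kappa$ is a strongly compact cardinal. Thus, for every $\mu\ge\kappa$, the poset $[\mu]^{<\kappa}$ of subsets of size less than $\kappa$ satisfies the hypothesis of Lemma~\ref{limits}.

\begin{construction}\label{psi}
Let $\PP$ be the compactly generated $\infty$-category of contravariant functors from sets of size less than $\kappa$ to $D(k)$. For a cardinal $\mu\ge\kappa$, put
$$
Y_\mu=k[\Hom(-,\mu)]\in\PP,\qquad
\Phi_\mu(B)=\map(Y_\mu,B)=\lim_{E\in[\mu]^{<\kappa}}B(E).
$$

Let $\X_\mu\subset\PP$ consist of the objects which are $\beta$-compact for some regular $\beta$ with $\kappa\le\beta\le\mu$. It is an essentially small stable subcategory. If $X\in\X_\mu$, the value $X(*)$ at a point has total cohomology of dimension less than $\mu$.

Define exact functors $\PP\to D(k)$ by the filtered colimit and the cofibre
$$
\Phi'_\mu(B)=\colim_{X\to B,\ X\in\X_\mu}\Phi_\mu(X),
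\qquad \Psi_\mu=\Phi_\mu/\Phi'_\mu .
$$
Then $\Psi_\mu$ vanishes on $\X_\mu$. Each object of $\PP$ lies in $\X_\mu$ for all large $\mu$. So in the sum
$$
\Psi=\bigoplus_{\mu\ge\kappa}\Psi_\mu
$$
only a set of terms is nonzero on any given object, and we have an exact functor $\Psi:\PP\to D(k)$.
\end{construction}

\begin{lemma}\label{small}
The functors $\Psi_\mu$ and $\Psi$ are countably small.
\end{lemma}

\begin{proof}
The functor $\Phi_\mu$ is countably small by Lemma~\ref{limits}. It remains to treat $\Phi'_\mu$.

A cohomology class of $\Phi'_\mu(\coprod B_i)$ is represented by a map $X\to\coprod B_i$, with $X$ $\beta$-compact for some regular $\beta$ with $\kappa\le\beta\le\mu$, together with a class $x$ of $\Phi_\mu(X)$. The family $(B_i)$ is a $\beta$-filtered colimit of families $(X_i)$ of $\beta$-compact objects, of which fewer than $\beta$ are nonzero. So our map factors through some $\coprod X_i\in\X_\mu$. The image of $x$ in $\Phi_\mu(\coprod X_i)$ comes from a countable subcoproduct, because $\Phi_\mu$ is countably small. Hence so does the given class.
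\end{proof}

\section{Counterexamples}\label{S6}

The counterexample rests on the fact that a composite of two $\kappa$-small functors can be very far from $\kappa$-small.

\begin{theorem}\label{counter}
Let $\kappa$ be strongly compact. There is a triangulated category $\T$ with a model, generated by a set of $\kappa$-small objects, which does not satisfy Brown representability. There is a triangulated functor from $\T$ to a compactly generated category which respects coproducts and has no right adjoint.
\end{theorem}

\begin{proof}
Define an exact functor $\Theta:D(k)\to\PP$ by
$$
(\Theta A)(E)=\Big(\bigoplus_{m\in\Z}\Sigma^mA\Big)^E.
$$
It is $\kappa$-small, since products of fewer than $\kappa$ factors commute with $\kappa$-filtered colimits. Write $|A|$ for the dimension of the total cohomology of $A$. We claim that
\begin{equation}\label{growth}
|\Psi\Theta A|>|A|\qquad\text{whenever }|A|\ge\kappa.
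\end{equation}

Put $\mu=|A|$ and $N=\bigoplus_mH^mA$. Then $H^0\Phi_\mu\Theta A=N^\mu$. Suppose that a family in $N^\mu$ comes from $H^0\Phi'_\mu\Theta A$, by way of a map $X\to\Theta A$ with $X\in\X_\mu$. All its members lie in the image of $H^0X(*)\to N$, so they span a subspace of dimension less than $\mu$.

Choose a basis $(e_{i,j})$ of $N$ indexed by $\mu\times\mu$, and identify this index set with $\mu$. For nonzero $t\in k^\mu$, the family $(t_ie_{i,j})$ spans a subspace of dimension $\mu$. Hence $k^\mu$ embeds in $H^0\Psi_\mu\Theta A$. As $k^\mu$ has dimension $2^\mu$, this proves \eqref{growth}.

Take $\C=D(k)\times\PP$ and
$$
F(A,B)=(\Psi B,\Theta A).
$$
By Lemma~\ref{small}, $F$ is $\kappa$-small. By Lemma~\ref{lambek}(1), $\T=\T_F$ is generated by a set of $\kappa$-small objects.

For each cardinal there is only a set of isomorphism classes of $A$ with $|A|$ at most that cardinal. By a countable iteration we can therefore choose $\nu\ge\kappa$ such that $|A|<\nu$ implies $|\Psi\Theta A|<\nu$. Let $V$ be a vector space of dimension $\nu$.

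Suppose that the forgetful functor on $\T$ has a right adjoint. Apply Lemma~\ref{lambek}(2) to the object $(V,0)$. We obtain $(A,B)$ with $B\cong\Theta A$, and a triangle
$$
V\la A\la\Psi\Theta A\la\Sigma V.
$$
If $|A|<\nu$, then the triangle gives $|V|<\nu$, which is false. If $|A|\ge\nu$, it gives $|\Psi\Theta A|\le|A|$, contrary to \eqref{growth}. So there is no adjoint, and Brown representability fails.
\end{proof}

Our last example shows that, given a strongly compact cardinal, countably small generators do not force perfect generation. The first theorem of the Introduction is thus not an earlier theorem in disguise.

\begin{example}
Take $\C=D(k)\times\PP$ again, but with $F(A,B)=(\Psi B,0)$. By Lemmas~\ref{small} and~\ref{lambek}(1), $\T_F$ is generated by countably small objects, so Theorem~\ref{adjoints} applies to it. A coalgebra is a triple $(A,B,\psi:A\to\Psi B)$. It is an extension of $\iota(A,0)$ by $\iota(0,B)$, so every coalgebra lies in $\T_F$. We show that $\T_F$ is not deconstructible.

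Given a set $\G$ of coalgebras, choose a regular $\mu\ge\kappa$ such that their $\PP$-components all lie in $\X_\mu$. Every coalgebra has a natural map
$$
\psi_\mu:H^0A\la H^0\Psi_\mu B.
$$
The functor $\Psi_\mu$ is countably small, and it vanishes on $\X_\mu$, which is closed under countable coproducts. So it vanishes on all coproducts of objects of $\X_\mu$, and therefore on the $\PP$-component of every object of $\gen\G0$.

In the homotopy colimit of a sequence, every element of $H^0A$ comes from some term. Hence $\psi_\mu=0$ for the homotopy colimit of any sequence in $\gen\G0$.

On the other hand, $Y_\mu(*)$ has dimension $\mu$. So the identity of $Y_\mu$ does not factor through an object of $\X_\mu$, and it defines a nonzero class in $H^0\Psi_\mu Y_\mu$. This class gives a coalgebra $(k,Y_\mu,\psi)$ with $\psi_\mu\ne0$.
\end{example}

\end{document}
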